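\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,indentfirst}
\newcommand{\ro}{r_{\rm o}}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\ri}{r_{\rm i}}
\newcommand{\uo}{u_{\rm o}}
\newcommand{\uc}{u_{\rm c}}
\newcommand{\ui}{u_{\rm i}}
\newcommand{\un}{u_{\rm n}}
\newcommand{\ko}{\kappa_{\rm o}}
\newcommand{\ki}{\kappa_{\rm i}}
\newcommand{\qh}{\hat q}
\newcommand{\wR}{\omega_{\rm R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Charged Scalar Field and Strong Cosmic Censorship in Near-Extremal Reissner--Nordstr\"om--de Sitter Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the slowest decay rate of a charged scalar field in Reissner--Nordstr\"om--de Sitter black holes as the inner horizon approaches the outer horizon. In this limit, the Lyapunov exponent of a charged null particle no longer decides the strong cosmic censorship conjecture. We control all frequencies and angular momenta for a conformally coupled field of any charge, and for a field of any mass whose charge is large or zero. If $N\ge1$ angular momenta violate the near-horizon Breitenlohner--Freedman bound, then for generic charge the conjecture alternately holds and fails infinitely often. The fraction of black holes in which it fails, measured on a logarithmic scale, is obtained exactly and lies between $4^{-N}$ and $2^{-N}$. For the neutral field, our analysis proves Hintz's conjecture on shallow quasinormal modes.
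\end{abstract}

\section{Introduction}\label{sec1}

A charged black hole contains a Cauchy horizon, beyond which initial data do not determine the spacetime. The strong cosmic censorship (SCC) conjecture asserts that generic perturbations make this horizon singular. With a positive cosmological constant, perturbations decay exponentially outside the black hole, and this decay competes with the blueshift inside. The competition is measured by
\begin{equation}\label{beta}
\beta=\frac{\inf(-\Im\omega)}{\ki},
\end{equation}
where $\omega$ runs over the quasinormal modes (QNMs) and $\ki$ is the surface gravity of the Cauchy horizon. The constant mode of a neutral massless field is omitted. By the standard linear criterion for Christodoulou's formulation, the conjecture is valid for $\beta<1/2$ and violated for $\beta>1/2$ \cite{Chr,HV,Car1,DRS}. We use these words in this sense throughout.

QNMs in the eikonal limit are governed by the Lyapunov exponent of unstable circular orbits \cite{SZ,Car0}. The charged version of this correspondence was discussed for Kerr--Newman black holes in \cite{Zhao}. Gim and Gwak \cite{GG} derived it for Reissner--Nordstr\"om--de Sitter (RNdS) black holes to first order in the distance between the outer and cosmological horizons. They concluded that a charged massless scalar field respects the conjecture in this Nariai-type limit.

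The other extremal limit, in which the inner and outer horizons merge, is more difficult. Numerical results there indicate a violation for neutral and charged fields \cite{Car1,Car2,Mo}, whereas the expansion at large field charge gives $\beta<1/2$ \cite{Hod}. Dias, Reall, and Santos \cite{DRS} found numerically that the decay rate oscillates about the critical value, an effect missed by that expansion. Casals and Marinho \cite{CM} observed that a violation requires the oscillations of several angular modes to be synchronized. Near-extremal frequencies have also been studied by matched expansions \cite{Det,Yang,ZM} and connection formulas \cite{LZ,FKMY}. A proof of violation, however, requires a bound on {\it every} QNM. The closest rigorous result is that of Hintz \cite{H1}, who located the QNMs of the neutral field with $|\omega|=O(\ki)$. He conjectured that there are no others with $\Im\omega\ge-O(\ki)$, and he posed the charged case as an open problem. For the exactly extremal black hole, the neutral conformally coupled field was analyzed in \cite{FA}.

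In this work, we first show that the relationship of \cite{GG} holds in every non-extremal RNdS black hole and becomes marginal as the inner and outer horizons merge. We then determine $\beta$ in that limit for a field of mass $\mu$ and charge $q$ in three cases:
\begin{center}
(I) $\mu^2=2\Lambda/3$ and any $q$;\qquad (II) any $\mu\ge0$ and sufficiently large $q$;\qquad (III) $q=0$.
\end{center}
Case (I) is the conformally coupled massless field, and case (II) includes the minimally coupled massless field of \cite{GG}. We find that $\beta$ is asymptotically a quasi-periodic function of the logarithm of the distance from extremality. Furthermore, we compute the fraction of black holes with $\beta>1/2$. For generic charge it is positive, but each angular momentum below the Breitenlohner--Freedman bound reduces it by more than one half. To our knowledge, this fraction, the exclusion of all other slowly decaying modes, and the mode stability in cases (I) and (II) are new. The stability proof adapts a multiplier that Hintz introduced for Kerr--de Sitter black holes \cite{H2}.

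The paper proceeds as follows. Sec.\,\ref{sec2} sets up the field equation, and Sec.\,\ref{sec3} treats the charged null particle. In Sec.\,\ref{sec4}, we prove mode stability. In Sec.\,\ref{sec5}, we find all slowly decaying QNMs near extremality. In Sec.\,\ref{sec6}, we derive and state the main result on the SCC conjecture. Sec.\,\ref{sec7} is a summary.

\section{Charged Scalar Field in RNdS Black Holes}\label{sec2}

The metric and gauge field are
\begin{equation}
ds^2=-\frac{\Delta}{r^2}dt^2+\frac{r^2}{\Delta}dr^2+r^2d\Omega^2,\quad \Delta=-\frac{\Lambda r^4}{3}+r^2-2Mr+Q^2,\quad A=-\frac Qr dt.
\end{equation}
The roots of $\Delta$ are $r_{\rm n}<0<\ri<\ro<\rc$. We use $u=1/r$ and $u_j=1/r_j$, and we define
\begin{equation}\label{U}
U=W^2=\frac{\Delta}{r^4}=Q^2(u-\un)(u-\uc)(\uo-u)(\ui-u).
\end{equation}
The tortoise coordinate $x$ satisfies $du/dx=-U$. The surface gravities are $\kappa_j=|U_u(u_j)|/2$, so $\ko<\ki$.

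On $(\uc,\uo)$, $W/|Q|$ is the product of $\sqrt{(u-\un)(u-\uc)}$ and $\sqrt{(\uo-u)(\ui-u)}$. Both factors are positive and concave; the first increases and the second decreases. Hence,
\begin{equation}\label{concave}
W_{uu}<0,
\end{equation}
and this remains true for $\ri=\ro$.

We set $a=qQ$ and may assume $a\ge0$. For the field $r^{-1}\Phi Y_{lm}e^{-i\omega t}$, the radial equation \cite{GG} is
\begin{equation}\label{radial}
\Phi_{xx}+\cP\Phi=0,\quad \cP=(\omega-au)^2-Uw,\quad w=l(l+1)+\frac13-\frac{U_{uu}}6+\Big(\mu^2-\frac{2\Lambda}3\Big)r^2.
\end{equation}
The flux $J=\Im(\bar\Phi\Phi_x)$ is constant for real $\omega$. We also use
\begin{equation}
z=\uo-u,\quad D=\uo-\uc,\quad \epsilon=\ui-\uo,\quad \varpi=\omega-a\uo,\quad k=\varpi/\ko .
\end{equation}
The ingoing solution $\Phi_{\rm in}$ is $z^{-ik/2}$ times a power series in $z$ with leading coefficient $1/\Gamma(1-ik)$. The outgoing solution $\Phi_{\rm out}$ is defined in the same way at $\rc$. Both are entire in $\omega$, and the QNMs are the zeros of their Wronskian.

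The near-extremal limit is $\epsilon\to0$ with $\ro$, $\rc$, and $q$ fixed. In this limit, $U\simeq\varkappa z(z+\epsilon)$ for small $z$, and $\ko\simeq\ki\simeq\varkappa\epsilon/2$. The constants of the extremal black hole are
\begin{equation}\label{nu}
\varkappa=1-2\Lambda\ro^2\in(0,1),\qquad \qh=\frac a\varkappa,\qquad \nu_l^2=\frac14+\frac{l(l+1)+\mu^2\ro^2}{\varkappa}-\qh^2 .
\end{equation}
We exclude the discrete set of charges for which some $\nu_l$ vanishes. Let $N$ be the number of values of $l$ with $\nu_l^2<0$, that is, below the Breitenlohner--Freedman bound. We write $\nu_l=i\delta_l$ with $\delta_l>0$ for $l<N$, and we take $\nu_l>0$ for $l\ge N$. For large charge, $N\simeq a/\sqrt\varkappa$.

In estimates, we use units with $\ro=1$. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of the limit being taken, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\section{Lyapunov Exponent and QNMs beyond Nariai-Type Limit}\label{sec3}

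A charged null particle with energy $E$ and angular momentum $L$ obeys \cite{GG}
\begin{equation}
\Big(\frac{dx}{dt}\Big)^2=\frac{P_0}{(E-au)^2},\qquad P_0=(E-au)^2-L^2U .
\end{equation}
Its circular orbits are the critical points of $au+LW$. By Eq.\,\eqref{concave}, there is exactly one for each $a/L$, and its energy is $E_{\rm cir}=\max(au+LW)>a\uo$. Place it at $x=0$. Then $P_0>0$ for $x\ne0$, and $P_0\simeq(LW\lambda_{\rm cir})^2x^2$ near the orbit, where the Lyapunov exponent is given by
\begin{equation}\label{lyap}
\lambda_{\rm cir}^2=-W^3W_{uu}=\tfrac14U_u^2-\tfrac12UU_{uu}.
\end{equation}

To relate the orbit to the field, we use the exact form of the WKB method \cite{Olver}. With $S=\int\sqrt\cP\,dx$, the function $\cP^{-1/4}e^{-iS}Y$ solves Eq.\,\eqref{radial} if
\begin{equation}\label{volterra}
Y(x)=1+\frac1{2i}\int^x\Big(1-e^{2i(S(x)-S(x'))}\Big){\cal E}(x')Y(x')\,dx',\qquad {\cal E}=\cP^{-1/4}(\cP^{-1/4})_{xx}.
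\end{equation}
Fix the black hole, and let $L=l+\frac12\to\infty$ with $a/L$ convergent and $\omega-E_{\rm cir}$ bounded. Deform the half-lines $\pm x>0$ into the curves on which $\int_0^x\sqrt{P_0}\,dx\in\pm e^{i\vartheta}\mathbb R_+$, with a small fixed $\vartheta>0$. The solutions $\Phi_{\rm out}$ and $\Phi_{\rm in}$ are the ones that decay along these curves.

On the curves, $|P_0|\gtrsim L^2\min(1,|x|^2)$ and $\cP-P_0=O(L)$. Thus, for $|x|\ge K/\sqrt L$ with $K$ large, the kernel in Eq.\,\eqref{volterra} is bounded and $Y=1+O(K^{-2})$. In the variable $X=(2LW\lambda_{\rm cir})^{1/2}x$, the two solutions therefore converge to the outgoing solutions of
\[
\Phi_{XX}+\Big(\frac{\omega-E_{\rm cir}}{\lambda_{\rm cir}}+\frac{X^2}4\Big)\Phi=0 .
\]
These parabolic cylinder functions are proportional exactly when the constant term is $-i(n+\frac12)$ with $n=0,1,\dots$. Hurwitz's theorem then gives QNMs with
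\begin{equation}\label{compact}
\omega=\frac{qQ}{r_{\rm cir}}+\Big(l+\frac12\Big)\Omega_{\rm cir}-i\Big(n+\frac12\Big)\lambda_{\rm cir}+o(1),\qquad \Omega_{\rm cir}=W(u_{\rm cir}).
\end{equation}

In the Nariai-type limit, $\lambda_{\rm cir}/\ko\to1$, and we recover the result of \cite{GG}. In any black hole, $\lambda_{\rm cir}\to\ko<\ki$ as $a/L\to\infty$. Hence, each fixed black hole has $\beta<1/2$ for all sufficiently large $q$, in agreement with \cite{Hod,DRS}.

The situation is different for $\epsilon\to0$ at fixed $q$. Every orbit with $L<a/\sqrt\varkappa$ then lies at $z=O(\epsilon)$, and Eq.\,\eqref{lyap} gives $\lambda_{\rm cir}/\ki\to1$. The particle predicts exactly the critical value $1/2$, so the conjecture is decided by wave effects.

\section{Mode Stability of Charged Scalar Field}\label{sec4}

We first exclude modes with $\gamma=\Im\omega\ge0$. We also include the extremal black hole with real $\varpi\neq0$, where the ingoing condition is $\Phi_x/\Phi\to-i\varpi$. For $\gamma>0$, integration by parts gives
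\begin{equation}\label{apriori}
\int\Big(r^2|(\Phi/r)_x|^2+U\big(l(l+1)+\mu^2r^2\big)|\Phi|^2\Big)dx=\int(\omega-au)^2|\Phi|^2dx .
\end{equation}
For $\gamma=0$, we use conservation of the flux instead. If $a=0$, only the constant mode survives. If $a>0$, we obtain $\gamma\le aD$ and $\Re\omega=au_0$ with $\uc<u_0<\uo$.

Following the method of \cite{H2}, we cut the exterior at $u_0$. On each side, let $s=|u-u_0|\in[0,s_\pm]$, and let a prime denote $d/ds$. We write $\Phi$ on the cosmological side $(+)$, and $\bar\Phi$ on the black hole side $(-)$, as $R\exp\big(i\int_0^s(as+i\gamma)\,ds/U\big)$. The function $R$ is smooth up to the horizon and satisfies
\begin{equation}\label{Req}
(UR')'+ia(2sR'+R)-2\gamma R'-wR=0 .
\end{equation}
Multiply by $2s\bar R'+\bar R$ and integrate the real part. The charge drops out, leaving
\[
\mp\Re(\bar\Phi\Phi_x)\big|_{u_0}=\gamma|R(s_\pm)|^2+\int_0^{s_\pm}\Big((B+4\gamma s)|R'|^2+w\,(s|R|^2)'\Big)ds,\qquad B=2U-sU' .
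\]
By Eq.\,\eqref{concave}, $B=2W(W-sW')>0$. Adding the two sides, we find that a mode must satisfy
\begin{equation}\label{ineq}
\sum_\pm\int_0^{s_\pm}\Big(B|R'|^2+w\,(s|R|^2)'\Big)ds\le0 .
\end{equation}

\subsection{Conformally Coupled Field}\label{sec4.1}

For $\mu^2=2\Lambda/3$, the function $w=l(l+1)+2u(M-Q^2u)$ is concave. It is also nonnegative, because $\ko\ge0$ implies $M\ge Q^2\uo$. On each side, split $w=w_1+w_2$ with $w_2(s)=\min(w(s),w(0))$.

The function $w_2$ is nonnegative and nonincreasing, so $\int w_2(s|R|^2)'ds\ge0$. For $w_1\ge0$, we use $(s|R|^2)'=|R+sR'|^2-s^2|R'|^2$. Since $U$ is a quartic polynomial,
\begin{equation}
B-s^2\big(w(s)-w(0)\big)=2U(0)+sU'(0)\ge2W(0)W(s)>0 ,
\end{equation}
where the inequality follows from Eq.\,\eqref{concave}. Thus $B-s^2w_1>0$, and Eq.\,\eqref{ineq} forces $R'=0$. Then Eq.\,\eqref{Req} gives $R=0$. Therefore, {\it the conformally coupled field has no QNM with $\Im\omega\ge0$, for any charge and any RNdS black hole.}

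\subsection{Field with Large Charge}\label{sec4.2}

Some restriction is necessary for other masses, since light fields with a small charge can be unstable \cite{Zhu,BH}. Suppose that real modes exist along a sequence $a\to\infty$, with $0\le\epsilon\le D/2$, bounded $\mu$, and arbitrary $l$. Normalize them by $\sum\int B|R'|^2ds=1$, and set $j=J/a>0$. Conservation of the flux reads $s|R|^2+U\Im(\bar RR')/a=j$. Hence $s_\pm|R(s_\pm)|^2=j$, and
\begin{equation}\label{point}
\Big|\sqrt s\,|R|-\sqrt j\Big|\le\frac{U|R'|}{a\sqrt s}.
\end{equation}
The term $l(l+1)$ contributes nonnegatively to Eq.\,\eqref{ineq}. Integrating the rest of $w$ by parts gives
\begin{equation}\label{contra}
1\lesssim j+\sum_\pm\int s|R|^2ds .
\end{equation}
We show that the right-hand side tends to zero.

Let $d=(\ui-u_0)/4$, and let $\varrho$ be the distance in $u$ from the end of $(\uc,\uo)$ that is nearer to $u_0$. From Eq.\,\eqref{U},
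\[
\frac BU=\sum_{m={\rm n,c,o,i}}\frac{u_0-u_m}{u-u_m}-2 .
\]
This gives $B\gtrsim U$ on the black hole side and $B/U\ge4d/(4d+s)+s/D$ on the other side. Since $U\asymp z(z+\epsilon)(D-z)$, it follows that
\begin{equation}\label{Bbounds}
B\gtrsim U\asymp d\,\varrho\quad(s\le d),\qquad \frac{U^2}{sB}\lesssim1+\frac{d^2}s\quad(\text{all }s).
\end{equation}

The longer side contains $0<s<d$, and $s\le\varrho\lesssim d$ there. On that interval, put $\sigma=s/d$ and $f=\sqrt{d/j}\,|R|$, so that $\int_0^1\sigma f_\sigma^2\,d\sigma\lesssim1/j$. If $j$ stayed away from zero, Eq.\,\eqref{point} would give $f\to\sigma^{-1/2}$ in $L^2_{\rm loc}(0,1]$. The integral diverges for this limit, which contradicts its lower semicontinuity. Thus, $j\to0$.

Eq.\,\eqref{point} now bounds $d\,|R|^2$ at some point with $\frac12<\sigma<1$. By the Cauchy--Schwarz inequality and Eq.\,\eqref{Bbounds}, $d\,|R|^2\lesssim1+|\log(\varrho/d)|$ for $s\le d$ on both sides. Hence $\int_{s\le d}|R|^2ds\lesssim1$, and the range $s\le d^2/a$ contributes $O(1/a)$ to Eq.\,\eqref{contra}. By Eqs.\,\eqref{point} and \eqref{Bbounds}, the remaining range contributes $O(j+1/a)$. This contradicts Eq.\,\eqref{contra}, so there is no real mode for large $a$.

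Finally, for $\epsilon>0$, vary $\mu^2$ from $2\Lambda/3$ to the given value. QNMs in the upper half-plane are confined to a bounded set by Eq.\,\eqref{apriori}. There are none initially, and none can cross the real axis. Therefore, {\it there is $a_0(\ro,\rc,\mu)$ such that no QNM has $\Im\omega\ge0$ when $a\ge a_0$ and $\epsilon\le D/2$.}

\section{QNMs in Near-Extremal Black Holes}\label{sec5}

\subsection{Near-Horizon Modes}\label{sec5.1}

Here, $q$ and $\mu$ are arbitrary. We fix $l$ and drop it from the notation. The matching follows the pattern of \cite{Det,Yang,ZM}, supplemented by an error estimate. At $\epsilon=\varpi=0$, the outgoing solution behaves as
\begin{equation}
\Phi_{\rm out}\sim C_+z^{-1/2+\nu}+C_-z^{-1/2-\nu},\qquad z\to0 .
\end{equation}
For $a>0$, its flux is positive. If $\nu=i\delta$, the reflection coefficient $\cR=C_-/C_+$ therefore satisfies $|\cR|<1$. If $\nu>0$, then $C_-\ne0$, because the less singular solution is real and carries no flux. For $a=0$, Eq.\,\eqref{apriori} at $\omega=0$ shows that $C_-\neq0$ unless $\mu=l=0$.

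Let $\eta\to0$ be a scale with $\epsilon+|\varpi|\lesssim\eta$. Suppose that $\Phi_{\rm in}$, after normalization, converges as a function of $\zeta=z/\eta$ to a solution that behaves as $c_+\zeta^{-1/2+\nu}+c_-\zeta^{-1/2-\nu}$ at large $\zeta$. Define $A_\pm$ by $\sqrt z\,\Phi=A_++A_-$ and $z\partial_z(\sqrt z\,\Phi)=\nu(A_+-A_-)$. For $\eta\le z\le D/2$, Eq.\,\eqref{radial} becomes
\begin{equation}\label{neck}
z\partial_zA_\pm=\pm\nu A_\pm+O(z+\eta/z)\,(|A_+|+|A_-|).
\end{equation}
The error coefficient has a bounded integral with respect to $\log z$. Gronwall's inequality then gives $|A_\pm|\lesssim|\zeta^\nu|$ for $\Phi_{\rm in}$ and $|A_\pm|\lesssim|z^{-\nu}|$ for $\Phi_{\rm out}$. Moreover, the integral over $K\eta\le z\le1/K$ is $O(1/K)$. We evaluate the Wronskian at $z=\sqrt\eta$ and let $K\to\infty$ after $\eta\to0$. Up to a nonzero factor, it equals
\begin{equation}\label{wronsk}
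c_+C_-+o(1)\quad(\nu>0),\qquad c_+C_--\eta^{2i\delta}c_-C_++o(1)\quad(\nu=i\delta).
\end{equation}

For bounded $k$, we take $\eta=\epsilon$. The limiting equation is
\begin{equation}\label{throat}
\big(\zeta(\zeta+1)\Phi_\zeta\big)_\zeta+\Big(\frac{(k/2+\qh\zeta)^2}{\zeta(\zeta+1)}+\frac14-\nu^2-\qh^2\Big)\Phi=0 .
\end{equation}
The coefficients converge analytically near $\zeta=0$. Hence, locally uniformly in $k$, the ingoing solution converges to
\[
\frac{\zeta^{-ik/2}(1+\zeta)^{ik/2-i\qh}}{\Gamma(1-ik)}\,{}_2F_1\big(\tfrac12-\nu-i\qh,\tfrac12+\nu-i\qh;1-ik;-\zeta\big).
\]
The connection formula gives
\begin{equation}\label{cpm}
c_\pm=\frac{\Gamma(\pm2\nu)}{\Gamma(\frac12\pm\nu-i\qh)\,\Gamma(Z\pm\nu)},\qquad Z=\frac12+i\qh-ik,
\end{equation}
where only $c_+$ is needed for $\nu>0$. Note that $-\Im\omega/\ko=\frac12-\Re Z$.

We apply Hurwitz's theorem to Eq.\,\eqref{wronsk}, along subsequences on which $\epsilon^{2i\delta}$ converges. For $l\ge N$, the QNMs with bounded $k$ are
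\begin{equation}\label{above}
k=\qh-i\big(n+\tfrac12+\nu_l\big)+o(1),\qquad n=0,1,\dots .
\end{equation}
In the exceptional case $q=\mu=l=0$, the same statement, with the constant mode added, is part of the main theorem of \cite{H1}. For $l<N$, the QNMs with bounded $k$ agree up to $o(1)$ with the roots of
\begin{equation}\label{quant}
g_l(Z)\equiv\frac{\Gamma(Z+i\delta_l)}{\Gamma(Z-i\delta_l)}=\rho_le^{i\theta_l}\equiv\cR_l\,\epsilon^{-2i\delta_l}\,\frac{\Gamma(2i\delta_l)\,\Gamma(\frac12-i\delta_l-i\qh)}{\Gamma(-2i\delta_l)\,\Gamma(\frac12+i\delta_l-i\qh)} .
\end{equation}
The phase $\theta_l$ is $-2\delta_l\log\epsilon$ plus a constant, while the modulus is independent of $\epsilon$:
\begin{equation}
\rho^2=|\cR|^2\,\cT(\qh)<1,\qquad \cT(v)=\frac{\cosh\pi(v-\delta)}{\cosh\pi(v+\delta)} .
\end{equation}

\subsection{Reflection Coefficient}\label{sec5.2}

We need a bound on $\tau=e^{2\pi\delta}\rho^2$ for $l<N$. At $\epsilon=\varpi=0$, introduce
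\[
\chi=z\Phi,\qquad \alpha=\frac{\uo-\un}{\uc-\un}>1,\qquad \xi=\alpha\Big(\frac Dz-1\Big).
\]
Then Eq.\,\eqref{radial} is exactly
\begin{equation}\label{far}
\big(\xi(\xi+1)\chi_\xi\big)_\xi+\Big(\frac{\qh^2(\alpha+\xi)^2}{\xi(\xi+1)}+\frac14-\nu^2-\qh^2-\Big(\mu^2-\frac{2\Lambda}3\Big)\frac{r^2-\ro^2}\varkappa\Big)\chi=0 .
\end{equation}

In case (I), this is Eq.\,\eqref{throat} with $k=2\alpha\qh$, and Eq.\,\eqref{cpm} gives
\begin{equation}\label{R0}
|\cR|^2=|\cR_{\rm conf}|^2\equiv\cT(\qh)\,\cT\big((2\alpha-1)\qh\big).
\end{equation}
The quantity $-\log\cT(v)/(2\pi\delta)$ is the mean of $\tanh\pi s$ over $[v-\delta,v+\delta]$. For $v\ge\qh>\max(\delta,\frac12)$, concavity and monotonicity show that this is at least the mean over $[0,1]$, which is $\pi^{-1}\log\cosh\pi$. Since $3\log\cosh\pi-\pi>4.2$, we obtain
\begin{equation}\label{tauI}
\sqrt\tau\le e^{-4.2\delta}\qquad\text{in case (I)}.
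\end{equation}

In case (II), set $\xi=\sinh^2(y/2)$ and $\varphi=\sqrt{\sinh y}\,\chi$. Then
\[
\varphi_{yy}+\Big(F+\frac1{4\sinh^2y}+O(e^{-y})\Big)\varphi=0,\qquad F=\delta^2+\qh^2\Big(\frac{2\alpha-1}{\xi+1}+\frac{\alpha^2}{\xi(\xi+1)}\Big)\gtrsim\qh^2e^{-y},
\]
where the $O(e^{-y})$ term is the last term of Eq.\,\eqref{far}. Let $\varphi_0$ be the outgoing solution without this term, normalized to unit flux. We use Eq.\,\eqref{volterra} with $F$ in place of $\cP$ and with $F^{-1/2}/(4\sinh^2y)$ added to ${\cal E}$. The singularities at $y=0$ cancel, and $|{\cal E}|\lesssim F^{-1/2}$ uniformly for $0<\delta<\qh$. The integral of $|{\cal E}|$ up to $y_1=2\log\qh$ is thus bounded. Hence, $|\varphi_0|^2\lesssim F^{-1/2}$ for $y\le y_1$, and $|\partial_y\varphi_0|^2\lesssim F^{1/2}\lesssim\qh$ at $y_1$.

Because the potential decreases, so does $|\partial_y\varphi_0|^2+\big(F+1/(4\sinh^2y)\big)|\varphi_0|^2$. Thus $|\varphi_0|^2\lesssim\qh(1+y-y_1)^2$ for $y\ge y_1$, and altogether $\int_0^\infty e^{-y}|\varphi_0|^2dy\lesssim1/\qh$. Variation of parameters then shows that the full solution is asymptotic to a multiple of $\varphi_0+O(1/\qh)\bar\varphi_0$. This implies
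\[
|\cR|\le|\cR_{\rm conf}|+O(1/\qh)\big(1-|\cR_{\rm conf}|^2\big).
\]
Using $|\cR_{\rm conf}|^2\ge e^{-4\pi\delta}$ and $e^{2\pi\delta}\cT(\qh)\le2$, we obtain
\begin{equation}\label{tauII}
\sqrt\tau\le e^{-4.2\delta}+C\min(1,\delta)/\qh\qquad\text{in case (II)},
\end{equation}
with $C$ independent of $l$ and $q$. After enlarging $a_0$ if necessary, {\it $\tau_l<1$ for all $l<N$ in both cases.}

\subsection{Absence of Other Slowly Decaying Modes}\label{sec5.3}

Assume (I), (II), or (III), and fix $b>0$. By Sec.\,\ref{sec4}, it suffices to consider a sequence of QNMs with $\epsilon\to0$ and $-b\ko\le\Im\omega<0$. We show that $l$ and $k$ are bounded, passing to subsequences freely. Complex conjugation reverses the signs of $a$ and $\Re\omega$, and the WKB estimates below hold for either sign of $a$. For those estimates, we may thus take $\wR=\Re\varpi\ge0$. We set $L=l+\frac12$ and keep the point $x=0$ away from both horizons.

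Suppose first that $|k|\to\infty$. We will choose a point $x_*\le0$ and a length $h$ with $1/\wR\lesssim h\ll1/\ko$, and we write $s=x_*-x$. We require that $z/\epsilon$ and $L^2U/\wR^2$ be small at $s=s_1\equiv T/\ko$, where $T$ is a large constant. We also require, for some constant $K$ and all $Kh\le s\le s'\le s_1$, that
\begin{equation}\label{hyp}
|\cP|\gtrsim h^{-2},\qquad s|\cP_x|+s^2|\cP_{xx}|\lesssim|\cP|,\qquad \int_s^{s'}|\Im\sqrt\cP|\le C+\frac14\log\frac{s'}s .
\end{equation}
Continue the path from $s=s_1$ along the ray $s\in s_1+e^{i\pi/4}\mathbb R_+$. There, $z/\epsilon$ is a convergent power series in $e^{2\ko x}$, uniformly in $\epsilon$, and $\cP/\wR^2$ is close to $1$. Thus $\Phi_{\rm in}$ is the decaying solution on the ray, and the ray contributes $O(\ko/\wR)=O(h/s_1)$ to $\int|{\cal E}|$. On the real segment, $|{\cal E}|\lesssim h/s^2$, and the kernel in Eq.\,\eqref{volterra} is $O(\sqrt{s'/s})$. Iteration gives, for large $s/h$,
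\begin{equation}\label{ingo}
\partial_x\log\Phi_{\rm in}=-i\sqrt\cP\,\big(1+O(h/s)\big).
\end{equation}
If $\wR\to\infty$, the same argument applies to $\Phi_{\rm out}$, with the opposite sign and a real segment of length $O(1)$.

\medskip
{\it Bounded $l$.} Take $x_*=0$ and $h=1/\wR$. The requirements hold because $z,W\lesssim1/s$ and $|\Im\sqrt\cP|\lesssim\ko$. If $\wR\to\infty$, the mode converges in the variable $X=x/h$ to a solution of $\Phi_{XX}+\Phi=0$ whose flux has opposite signs at the two ends. This is impossible. If $\wR$ has a finite nonzero limit, the mode converges to a real mode of the extremal black hole, which was excluded in Sec.\,\ref{sec4}.

If $\wR\to0$, we return to $a\ge0$ and let $\varpi/|\varpi|\to\pm1$. By Eq.\,\eqref{ingo}, $\Phi_{\rm in}$ converges in the variable $X=-|\varpi|x$ to the solution of
\[
\Phi_{XX}+\Big(1\pm\frac{2\qh}X+\frac{\frac14-\nu^2}{X^2}\Big)\Phi=0,\qquad \Phi_X/\Phi\to\pm i\quad(X\to\infty).
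\]
We apply Eq.\,\eqref{wronsk} with $\eta=|\varpi|$. For $\nu>0$, the nonzero flux gives $c_+\ne0$, so there is no mode if $C_-\ne0$. For $\nu=i\delta$, a mode requires $|c_-/c_+|=|\cR|$. With the upper sign, the flux gives $|c_-/c_+|>1>|\cR|$. With the lower sign, the solution is the Whittaker function $W_{i\qh,i\delta}(2iX)$, whose expansion at $X=0$ gives $|c_-/c_+|^2=e^{-2\pi\delta}/\cT(\qh)$. A mode would then require $\tau=1$, contrary to Sec.\,\ref{sec5.2}.

In the remaining case $q=\mu=l=0$, normalize $|\Phi|=1$ at $z=\wR$, where $J\simeq-\wR$. By Eq.\,\eqref{neck} with $\nu=\frac12$, $\Phi$ stays bounded up to $z=D/2$, over an $x$-interval of length $O(1/\wR)$. Since $J_x=-\Im(\omega^2)|\Phi|^2$, the flux changes by $O(\ko)$. At $z=D/2$, however, $\Phi_{\rm out}$ is nonzero and analytic in $\omega$, and it has $J\ge0$ for real $\omega\ge0$. Hence $J\ge-O(\ko)$ there, which contradicts $\wR\gg\ko$.

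\medskip
{\it Unbounded $l$.} Put $H=\sqrt{Uw}-az$ and $P=(\wR-H)(\wR+az+\sqrt{Uw})$. By Eq.\,\eqref{concave}, the barrier $H$ has a single nondegenerate maximum for large $l$, which we place at $x=0$. For $x<0$,
\[
H\asymp LW,\qquad H_x\asymp(z+\epsilon)\min(1,|x|)\,H .
\]
Where also $H\le\wR$, we have $|\cP-P|\lesssim\ko\wR$ and
\begin{equation}\label{deriv}
|P_x|\lesssim(z+\epsilon)\big(\wR H\min(1,|x|)+P\big),\qquad |\partial_x^nP|\lesssim(z+\epsilon)^n\wR H\quad(n=2,3).
\end{equation}

Suppose that $|k|\to\infty$. Let $x_*<0$ solve $H=\wR$, and let $x_*=0$ if there is no such point. If $|x_*|\le1$, then $\wR\gtrsim L$ and $P\asymp\wR^2$ for $s\ge1$. In this case,
\[
P\asymp P(x_*)+\wR Ls(|x_*|+s)\quad(s\le1),\qquad h^{-2}\equiv P(x_*)+(\wR L|x_*|)^{2/3}+(\wR L)^{1/2}.
\]
If $|x_*|>1$, set $m_*=z(x_*)+\epsilon\lesssim\wR/L+\ko\ll\wR$. In this case,
\[
P\asymp\wR^2\min(1,m_*s),\qquad h\equiv(m_*\wR^2)^{-1/3}\ll1/m_* .
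\]
In both cases, $\ko\wR h^2\to0$ and $z+\epsilon\lesssim1/s$. The first two conditions in Eq.\,\eqref{hyp} then follow from Eq.\,\eqref{deriv}. The third follows from $|\Im\sqrt\cP|\lesssim\ko\wR/\sqrt P$, which is $O(\ko(1+1/s))$ in the first case and $O(\ko(1+(m_*s)^{-1/2}))$ in the second. The smallness at $s_1$ follows from $H_x\gtrsim\ko H$ for $x\le-1$.

Thus Eq.\,\eqref{ingo} holds. In the variable $X=(x-x_*)/h$, the function $h^2\cP$ converges to a real polynomial of degree at most two, and $\Phi_{\rm in}$ converges to a solution with negative flux.

If $x_*/h$ is bounded, then $\wR\to\infty$, and the corresponding point on the cosmological side is also within $O(h)$ of the maximum. The limit of $\Phi_{\rm out}$ solves the same equation with positive flux, so there is no mode.

Otherwise, the limit is an Airy equation. A solution with nonzero flux is not a multiple of ${\rm Ai}$, so it grows into the barrier. Hence,
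\begin{equation}\label{grow}
\Re(\bar\Phi\Phi_x)>0\ \text{ at some }x_1<0,\qquad \Re\cP<0\ \text{ on }[x_1,0].
\end{equation}
Eq.\,\eqref{grow} also holds when $k$ is bounded. Indeed, in the variable $\zeta=L^2z/(2\ko)$, the ingoing solution then converges to the Bessel function $I_{-ik}(2\sqrt\zeta)$, which grows exponentially for every $k$.

On the cosmological side, the Airy argument for $\wR\to\infty$ or the Bessel argument for bounded $\wR$ gives a point $x_2>0$ with $\Re(\bar\Phi\Phi_x)<0$, and $\Re\cP<0$ on $[0,x_2]$. However, on $[x_1,x_2]$,
\[
\partial_x\Re(\bar\Phi\Phi_x)=|\Phi_x|^2-\Re\cP\,|\Phi|^2\ge0 ,
\]
which is a contradiction.

Therefore, {\it in cases (I)--(III), for every $b>0$ and sufficiently small $\epsilon$, all QNMs with $\Im\omega\ge-b\ko$ are those of Sec.\,\ref{sec5.1}.} For $q=0$, this is the conjecture on shallow QNMs in \cite{H1}.

\section{Strong Cosmic Censorship Conjecture}\label{sec6}

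Since $\ko/\ki\to1$, the modes in Eq.\,\eqref{above} decay too quickly to protect the conjecture. An angular momentum $l<N$ protects it when Eq.\,\eqref{quant} has a root with $\Re Z>0$. We count these roots for $\rho>0$, using Stirling's formula $g(Z)=(Z-\frac12)^{2i\delta}(1+O(Z^{-2}))$.

If $\tau\ge1$, the equation $Z^{2i\delta}=\rho e^{i\theta}$ has arbitrarily large solutions $Z_n$ with $0<\arg Z_n\le\pi/2$. By Rouch\'e's theorem, Eq.\,\eqref{quant} has roots $\frac12+Z_n+O(1/Z_n)$. Every phase then protects the conjecture, and we set $\Theta=\infty$.

If $\tau<1$, the roots in any half-plane $\Re Z\ge-b$ lie in a bounded set. On the imaginary axis,
\begin{equation}\label{gmod}
|g(iy)|^2=\frac{(y-\delta)\sinh\pi(y-\delta)}{(y+\delta)\sinh\pi(y+\delta)} .
\end{equation}
This exceeds $1$ for $y<0$, decreases from $1$ to $0$ on $(0,\delta)$, and then increases to $e^{-2\pi\delta}$. Hence, $|g(iy)|=\rho$ at exactly two points $0<y_-<\delta<y_+$, and $g_Z\ne0$ at both. The number $n(\theta)$ of roots with $\Re Z>0$ changes only when a root crosses one of these points. It therefore takes at most two consecutive values.

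We compute $n(\theta)$ by the argument principle on a large half-disk indented at the pole $-i\delta$. The average of $(g-\rho e^{i\theta})^{-1}$ over $\theta$ is $1/g$ for $|g|>\rho$ and zero for $|g|<\rho$. Thus, $\Theta\equiv\int_0^{2\pi}n\,d\theta$ is the change of $\arg g$ from $iy_-$ to $iy_+$ through the right half-plane, where $g$ has no zeros or poles. We move this path onto the axis, where the zero at $i\delta$ contributes $\pi$. With $\psi$ denoting the digamma function,
\begin{equation}\label{Theta}
\Theta=\pi+\int_{y_-}^{y_+}\Re\big[\psi(1+i(y+\delta))-\psi(1+i(y-\delta))\big]dy .
\end{equation}
The function $\Re\psi(1+is)-\psi(1)=\sum_{n\ge1}s^2/[n(n^2+s^2)]$ increases with $|s|$ and is at most $1+\log(1+|s|)$. In particular, $\Theta>\pi$. The phases with no protecting root form an arc of length $\max(0,2\pi-\Theta)<\pi$.

We next show that this arc is nonempty in cases (I) and (II). Let $v=y_+-\delta$. From Eq.\,\eqref{gmod}, $\delta-y_-\le v$ and
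\begin{equation}\label{v}
\tau=\frac v{v+2\delta}\,\frac{1-e^{-2\pi v}}{1-e^{-2\pi(v+2\delta)}}\ge\Big(\frac v{v+2\delta}\Big)^2 .
\end{equation}
If $\sqrt\tau\le e^{-4\delta}$, then $v\le2\delta/(e^{4\delta}-1)\le e^{-2\delta}/2$, and
\begin{equation}\label{Thetabound}
\Theta-\pi\le2v\big(1+\log(1+v+2\delta)\big)\le\big(\tfrac32+2\delta\big)e^{-2\delta}\le\tfrac32<\tfrac\pi2 .
\end{equation}
By Eq.\,\eqref{tauI}, this covers case (I). In case (II), Eq.\,\eqref{tauII} and $\delta<\qh$ give $\tau\lesssim\delta^{-2}$. For large $\delta$, Eq.\,\eqref{v} then gives $v\lesssim\delta^{-1/2}$ and $\Theta-\pi\lesssim\delta^{-1/2}\log\delta$. This is below $\frac32$ for $\delta\ge\delta_*$, with $\delta_*$ independent of $q$. For $\delta\le\delta_*$ and large $q$, Eq.\,\eqref{tauII} gives $\sqrt\tau\le e^{-4\delta}$, so Eq.\,\eqref{Thetabound} applies again.

We now combine the angular momenta and define
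\begin{equation}\label{F}
\cF=\prod_{l=0}^{N-1}\max\Big(0,1-\frac{\Theta_l}{2\pi}\Big).
\end{equation}
Each factor is below $\frac12$, and in cases (I) and (II) each is above $\frac14$. Furthermore, Eq.\,\eqref{nu} implies $\delta_{N-1-j}\ge j$. Hence, $\sum_l(\Theta_l-\pi)\le\sum_{j\ge0}(\frac32+2j)e^{-2j}<3\pi/4$ in case (I), which gives $\cF>2^{-N-2}$. In case (II), $\sum_l(\Theta_l-\pi)=O(\sqrt N\log N)$.

It remains to check that $\rho_l>0$ and that the phases are independent. The coefficient $C_-$ is real-analytic in $q$ where $\delta_l>0$. If it vanished identically, $C_+$ would stay bounded as $\delta_l\to0$, and the flux $\varkappa\delta_l|C_+|^2$ would tend to zero. This is impossible, because the flux at $\rc$ stays positive. Likewise, no nontrivial integer combination of the $\delta_l$ vanishes on an interval of $q$, because their branch points are distinct.

Thus, for all but countably many $q$, every $\rho_l$ is positive and the $\delta_l$ are rationally independent. We call such a charge generic. By Weyl's theorem, $(\theta_0,\dots,\theta_{N-1})$ is then equidistributed on the torus as $-\log\epsilon\to\infty$. The phases with a root on $\Re Z=0$ have measure zero, so the $o(1)$ errors of Sec.\,\ref{sec5.1} do not affect the count. We measure a set ${\cal S}$ of values of $\epsilon$ by its logarithmic density
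\[
\lim_{\epsilon_0\to0}\frac1{|\log\epsilon_0|}\int_{{\cal S}\cap(\epsilon_0,1)}\frac{d\epsilon}\epsilon .
\]
We have therefore proved the following, for fixed $\ro<\rc$ and $\mu\ge0$, and with all $\nu_l\neq0$.

\begin{enumerate}
\item {\it In cases (I)--(III), as $\epsilon\to0$,
\begin{equation}\label{main}
\beta=\frac12+\min\Big(\{\nu_N\}\cup\big\{-\Re Z:\ g_l(Z)=\rho_le^{i\theta_l(\epsilon)},\ l<N\big\}\Big)+o(1).
\end{equation}
If $N=0$, the SCC conjecture is violated for all sufficiently small $\epsilon$. In particular, $\beta\to1$ for the neutral massless field.}

\item {\it In cases (I) and (II), with $N\ge1$ and generic $q$, the black holes with $\beta>1/2$ have logarithmic density $\cF$, and those with $\beta<1/2$ have density $1-\cF$, where
\begin{equation}
4^{-N}<\cF<2^{-N}.
\end{equation}
Moreover, $\cF>2^{-N-2}$ in case (I), and $\cF=2^{-N+o(N)}$ as $q\to\infty$ in case (II).}

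\item {\it For any mass and any generic charge with $N\ge1$, the black holes with $\beta\ge1/2$ have upper logarithmic density at most $\cF<2^{-N}$.}
\end{enumerate}
The third statement uses only Sec.\,\ref{sec5.1} and the count of roots, so it does not require mode stability. In case (I), Eqs.\,\eqref{R0}, \eqref{gmod}, and \eqref{Theta} express $\cF$ entirely in terms of elementary and gamma functions.

\section{Summary}\label{sec7}

We studied the SCC conjecture for a charged scalar field in RNdS black holes beyond the Nariai-type limit of \cite{GG}. The relationship between the Lyapunov exponent and QNMs holds in every non-extremal black hole, but it gives the marginal value $1/2$ as the inner and outer horizons merge. For that limit, we proved mode stability in cases (I) and (II), excluded all slowly decaying modes other than the near-horizon ones, and obtained $\beta$ in Eq.\,\eqref{main}.

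For generic charge with $N\ge1$ in these cases, intervals of violation and intervals of validity both accumulate at extremality. The violation indicated by the numerical work of \cite{DRS,CM} therefore occurs at arbitrarily large charge, but it does not fill a neighborhood of extremality. Its logarithmic density is given by Eq.\,\eqref{F} and decreases as $2^{-(1+o(1))qQ/\sqrt\varkappa}$.

These results concern the linear criterion in Eq.\,\eqref{beta}, and the limit $\epsilon\to0$ is taken at fixed charge. We have not computed the threshold $a_0$ of case (II). For a field without conformal coupling and with $0<qQ<a_0$, we obtain the near-horizon modes and the upper bound on the density, but we do not prove that a violation occurs.

\end{document}
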